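# Swarming with pressure: cohesion and convergence to traveling waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large-time shape of a crowd governed by hydrodynamic alignment, with a pressure tensor for which no closure is prescribed. We prove that every weak solution with entropic pressure stays together and converges to a single traveling wave. This holds in every dimension, for finite-energy data of any size, with vacuum and concentrations allowed. The kernel $\phi$ is only required to make $r\phi(r)$ concave, which for $\phi=(1+r)^{-\beta}$ gives the sharp range $\beta\le1$. The main tool is a dispersion bound that is uniform in time and has an absolute constant. We also show that, with pressure, the classical heavy-tail condition $\int^\infty\phi=\infty$ is not enough to keep a crowd together.

**Contents.** 1. Introduction. 2. Swarming. 3. Enstrophy controls the shape of the crowd. 4. A uniform dispersion bound. 5. Convergence to a traveling wave. 6. Sharpness. Appendices A–C.

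## 1. Introduction — alignment, pressure and cohesion

A crowd flocks when its members agree on a velocity and stay together. For the model of Cucker and Smale [CS07] and its kinetic description, both properties follow, for compactly supported data, once the communication kernel has a heavy tail [HT08, HL09, CFRT10]. The same is true of smooth pressureless hydrodynamics, where the density can be shown to approach a traveling wave [TT14, ST17, LS19]. These results rely on a maximum principle for the velocity, which is lost in the presence of pressure.

Tadmor [Tad23] proposed to leave the pressure unclosed, and to require only that it be *entropic*, that is, compatible with the dissipation of energy. He showed that energy fluctuations decay if the crowd does not spread too fast, which makes the spreading the central question. He bounded it for strong solutions that stay away from vacuum and are driven by strongly singular kernels. For linear alignment his bound is one-dimensional and grows with time. For $p$-alignment with $1<p<3/2$ it is uniform in time in dimensions $d\le2$. For the standard Cucker–Smale kernels it has not been known, to our knowledge, whether a crowd with entropic pressure stays together, or whether its density has a limit.

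We answer both questions for linear alignment, in all dimensions and for all weak solutions. Let $Q_t(R)$ be the mass left outside the best-placed ball of radius $R$, and let $\delta\mathscr E_0$ be the initial energy fluctuation. Theorem 4.1 gives
$$Q_t(R)\le C\Big(Q_0(R/2)+\frac{\delta\mathscr E_0}{(R\phi(R))^2}\Big)\qquad\text{for all }t,R>0,$$
with an absolute constant $C$. Our main result, Theorem 5.1, states that in a frame whose velocity tends to the mean velocity $\bar u$,
$$(\rho,\rho u)\longrightarrow(\rho_\infty,\rho_\infty\bar u)\qquad\text{as }t\to\infty,$$
with no loss of mass.

Section 2 describes the notion of flocking and the earlier results. In section 3 we derive the estimate on which everything rests. The two theorems follow in sections 4 and 5, and section 6 shows in what sense they are sharp. The detailed computations are in appendices A, B and C.

### 1.1. Hydrodynamic description

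We normalize the total mass to one and consider, on $(0,\infty)\times\mathbb R^d$,
$$
\begin{cases}\partial_t\rho+\nabla\cdot(\rho u)=0,\\ \partial_t(\rho u)+\nabla\cdot(\rho u\otimes u+\mathbb P)=-\rho\,Lu,\end{cases}
\qquad Lv(x):=\int\phi(|x-y|)\big(v(x)-v(y)\big)\rho_t(dy).\tag{1.1}
$$
Unless stated otherwise, we assume that
$$\kappa(r):=r\phi(r)\ \text{ is positive and concave on }(0,\infty).\tag{1.2}$$
This covers $(1+r)^{-\beta}$, $(1+r^2)^{-\beta/2}$ and $r^{-\beta}$ for $0\le\beta\le1$, and their sums. It implies that $\phi$ is nonincreasing and $\kappa$ is nondecreasing. Hence $r|\phi'|\le\phi$ and $\phi(2r)\ge\phi(r)/2$. We set $\phi(0):=\phi(0+)$.

**Notation.** In double integrals we write $v=v(x)$, $v'=v(y)$, $\phi=\phi(|x-y|)$ and $\rho\rho'=\rho(dx)\rho(dy)$. We write $B_R$ for the closed ball of radius $R$ about the origin. The letter $C$ denotes absolute constants.

**Weak solutions.** A weak solution consists of a narrowly continuous curve of probability measures $\rho_t$, $t\ge0$, velocities $u(t,\cdot)\in L^2(\rho_t)$, and matrix-valued measures $\mathbb P_t$, all measurable in $t$. We require the energy
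$$E(t):=\tfrac12\int|u|^2\rho+\tfrac12\int|\mathbb P|$$
to be bounded. Here $|\mathbb P|$ is the total variation in the trace norm, so $|\mathbb P|=\operatorname{trace}\mathbb P$ when $\mathbb P\ge0$. The equations mean that for test functions $\xi$, with $\dot\xi:=\partial_t\xi+u\cdot\nabla\xi$,
$$
\frac d{dt}\int\xi\rho=\int\dot\xi\rho,\qquad
\frac d{dt}\int\xi\cdot u\rho=\int\dot\xi\cdot u\rho+\int\nabla\xi:\mathbb P-\frac12\iint\phi\,(\xi-\xi')\cdot(u-u')\rho\rho'.\tag{1.3}
$$
The last integral converges because $\phi(r)\min\{r,1\}\le\phi(1)$. The mean velocity $\bar u:=\int u\rho$ is conserved, and $\delta\mathscr E:=E-\frac12|\bar u|^2\ge0$ is the energy fluctuation.

### 1.2. Entropic pressure

The rate at which alignment dissipates energy is the *enstrophy*
$$\mathscr D(t):=\frac12\iint\phi\,|u-u'|^2\rho\rho'+\int(\phi*\rho)\,|\mathbb P|.$$

**Definition 1.1 (Entropic solutions).** A weak solution is *entropic* if $\mathbb P\ge0$ and $E(t)+\int_0^t\mathscr D$ agrees almost everywhere with a nonincreasing function.

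This is the integrated form, [Tad23, (1.12)], of Tadmor's entropy inequality. It involves no heat flux and no equation of state. It implies that
$$\int_0^\infty\mathscr D\,dt<\infty,\tag{1.4}$$
and more precisely that $\int_s^\infty\mathscr D\le\delta\mathscr E(s)$ for almost every $s$. We put $\delta\mathscr E_0:=\delta\mathscr E(0+)$. Our convergence theorem uses only (1.4).

The class includes:

- empirical measures of the Cucker–Smale system;
- the Euler–Reynolds–alignment solutions of [CCT26], in the case of linear alignment;
- ideal gases with the energy balance of [HT08];
- velocity moments of kinetic alignment models with Boltzmann, BGK or inelastic collisions, whenever they satisfy (1.3) and the energy inequality.

The last two have no maximum principle.

## 2. Swarming

The usual measure of cohesion is the diameter $D(t)$ of the support. It is ill suited to a crowd with pressure, which may give a tiny amount of mass a very large speed. We use instead the complement of Lévy's concentration function,
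$$Q_t(R):=\inf_{c\in\mathbb R^d}\rho_t\big(\{|x-c|>R\}\big).$$
The crowd is *cohesive* if $\sup_tQ_t(R)\to0$ as $R\to\infty$.

Cohesion and limiting profiles have been obtained when individual trajectories can be followed. This is the case for one-dimensional sticky dynamics [LT23], for Lagrangian solutions with bounded velocities [CCT26], and for the collisionless kinetic equation, where cohesion is known under tail conditions on non-compact data [HW25, Mar26]. For a prescribed pressure law there are decay results on the torus, where the crowd cannot spread [Cho19, ACC26].

**Remark 2.1 (Thick crowds).** The difficulty lies in the thin outskirts of the crowd. Suppose that every unit ball centered in the support has mass at least $m_0>0$. This follows from a lower bound on the density and a cone condition, both uniform in time. If $Y^2$ is the spatial variance, then $D\le2+2Y/\sqrt{m_0}$ and $|\dot Y|\le\sqrt{2\delta\mathscr E}$. Now take the inequality $\frac d{dt}\delta\mathscr E\le-a\,k(D)\,\delta\mathscr E^p$ of [Tad23, (4.2)], with $a>0$ and $k$ nonincreasing. As in [HL09], it shows for $p<3/2$ that
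$$\delta\mathscr E^{3/2-p}+a'\int_0^Yk\big(2+2s/\sqrt{m_0}\big)\,ds$$
is nonincreasing for some $a'>0$. So a thick crowd with $\int^\infty k=\infty$ has bounded diameter in every dimension. We assume no thickness below.

## 3. Enstrophy controls the shape of the crowd

### 3.1. A moving frame

Fix $R>0$ and a smooth $\chi:\mathbb R^d\to[0,1]$ supported in $B_R$. We follow the crowd with a center $c(t)$ that solves
$$\dot c=\frac{\int\chi(x-c)\,u\rho}{\int\chi(x-c)\,\rho}.\tag{3.1}$$
The right side is Lipschitz in $(t,c)$ while the denominator is bounded below; see appendix C. We work on a time interval $[t_1,t_2]$ on which
$$\rho_t(\{|x-c(t)|>R\})\le\varepsilon_0:=10^{-5},\qquad\int\chi(x-c(t))\rho_t\ge\tfrac12.\tag{3.2}$$
The shape of the crowd is recorded by the observables
$$F(t):=\int\zeta(x-c(t))\rho_t,\qquad\zeta\text{ smooth},\quad\operatorname{supp}\nabla\zeta\subset B_R.$$
We set
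$$H:=R\sup_{[t_1,t_2]}\|\nabla\zeta(\cdot-c)\|_{L^2(\rho_t)},\qquad A:=R^2\|\nabla^2\zeta\|_\infty\big(1+R\|\nabla\chi\|_\infty\big).$$

Measuring length in units of $R$ and time in units of $1/\phi(R)$ preserves (1.2), $H$ and $A$, and divides $\int\mathscr D\,dt$ by $\kappa(R)^2$. We may therefore assume that $R=\phi(1)=1$. In estimates at a fixed time we place the origin at $c(t)$.

Define
$$W(x):=\frac1{\phi(\max\{1,|x|\})},\qquad[v]^2:=\iint\phi\,|v-v'|^2\rho\rho'.$$
Then $1\le W(x)\le\max\{1,|x|\}$, and $\phi(|x-y|)\ge1/(2W(x))$ for $y\in B_1$. By Jensen's inequality,
$$\int W^{-1}|v-v_\chi|^2\rho\le4[v]^2,\qquad v_\chi:=\frac{\int\chi v\rho}{\int\chi\rho}.\tag{3.3}$$
Since $u_\chi=\dot c$ and $\phi*\rho\ge1/(4W)$, it follows that
$$\int W^{-1}\big(|u-\dot c|^2\rho+|\mathbb P|\big)\le8\mathscr D.\tag{3.4}$$
The mass equation gives
$$F'=\int\nabla\zeta\cdot(u-\dot c)\rho=\int h\cdot u\rho,\qquad h:=\nabla\zeta-\lambda\chi,\quad\lambda:=\frac{\int\nabla\zeta\,\rho}{\int\chi\rho}.$$
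The field $h$ is supported in $B_1$ and satisfies
$$\int h\rho=0,\qquad\|h\|_{L^2(\rho)}\le3H,\qquad\operatorname{Lip}h\le2A.$$
By (3.4),
$$|F'|\le CH\sqrt{\mathscr D}.\tag{3.5}$$
This is not enough, because $\sqrt{\mathscr D}$ need not be integrable in time. We will correct $F$ so that its derivative is of order $\mathscr D$.

### 3.2. The corrector

Assume for now that the kernel is *regular*: the function $x\mapsto\phi(|x|)$ is smooth, it is bounded together with its first two derivatives, and $\kappa'\ge\nu$ for some $\nu>0$. In particular $\phi\ge\nu$. No constant below depends on these bounds, and we remove the assumption in appendix C.

At each time, let $g$ solve
$$Lg=h\ \text{ on all of }\mathbb R^d,\qquad\int g\rho=0.\tag{3.6}$$
Appendix C shows that $g$ exists and is an admissible test function. With $\xi=g$, the alignment term in (1.3) equals $-\int Lg\cdot u\rho=-F'$. Also $\int\dot g\rho=0$. Hence
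$$\frac d{dt}\Big(F+\int g\cdot(u-\dot c)\rho\Big)=\int\dot g\cdot(u-\dot c)\rho+\int\nabla g:\mathbb P.\tag{3.7}$$
Solving a Poisson equation to cancel a first-order term is the classical device of perturbed test functions [PSV77, Eva89]. The new point is that (3.6) obeys the following two estimates, however rough or spread out $\rho$ may be. They are proved in appendices A and B.

**Lemma 3.1 (Pointwise bound).** *Let $\rho(B_1)\ge\frac12$, and let $h$ be Lipschitz and supported in $B_1$. Every bounded Lipschitz solution of $Lg=h$ satisfies*
$$|g(x)-g(y)|\le320\operatorname{Lip}(h)\,\frac{|x-y|}{1+|x|+|y|}.$$

**Lemma 3.2 (Weighted coercivity).** *We have $\phi\,(W-W')^2\le16(1+|x|+|y|)$. If $\rho(B_1^c)\le\varepsilon_0$, then every $v\in L^2(\rho)$ with $\int v\rho=0$ satisfies*
$$\int W|v|^2\rho\le4[Wv]^2,\qquad[Wv]^2\le4\int Lv\cdot W^2v\,\rho.$$

We now estimate the three terms in (3.7) that involve $g$.

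**The pressure term.** Lemma 3.1 gives $|\nabla g|\le CA/W$. By (3.4), $|\int\nabla g:\mathbb P|\le CA\mathscr D$.

**The correction.** Since $W=1$ on the support of $h$, Lemma 3.2 gives $\int W|g|^2\rho\le CH^2$. By (3.4), $|\int g\cdot(u-\dot c)\rho|\le CH\sqrt{\mathscr D}$.

**The material derivative.** Differentiating (3.6) along the flow gives
$$L\dot g(x)=\dot h(x)-\int\dot\phi\,(g-g')\,\rho(dy),\qquad\dot\phi:=\nabla_x\phi(|x-y|)\cdot(u-u').\tag{3.8}$$
Here
$$\dot h=w-\chi\,\frac{\int w\rho}{\int\chi\rho},\qquad w:=\nabla^2\zeta\,(u-\dot c)-\lambda\,\nabla\chi\cdot(u-\dot c).$$
So $\dot h$ is supported in $B_1$, and $\|\dot h\|_{L^2(\rho)}\le CA\sqrt{\mathscr D}$.

Put $q:=W\dot g$ and $S:=1+|x|+|y|$. The kernel $\dot\phi$ is symmetric. By Lemma 3.1 and $r|\phi'|\le\phi$,
$$|\dot\phi|\,|g-g'|\le CA\,\phi\,|u-u'|/S.$$
Test (3.8) with $Wq$, and write $Wq-W'q'=W(q-q')+(W-W')q'$. Using Lemma 3.2 and $W,W'\le S$, we find
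$$
\begin{aligned}
\tfrac14[q]^2&\le CA\sqrt{\mathscr D}\,[q]+CA\iint\phi\,|u-u'|\Big(|q-q'|+\frac{|W-W'|}S|q'|\Big)\rho\rho'\\
&\le CA\sqrt{\mathscr D}\,\Big([q]+\Big(\int W^{-1}|q|^2\rho\Big)^{1/2}\Big)\le CA\sqrt{\mathscr D}\,[q].
\end{aligned}
$$
Thus $\int W|\dot g|^2\rho\le CA^2\mathscr D$. By (3.4), $|\int\dot g\cdot(u-\dot c)\rho|\le CA\mathscr D$.

Integrating (3.7), we obtain for $t_1\le s_1\le s_2\le t_2$
$$|F(s_2)-F(s_1)|\le CH\big(\sqrt{\mathscr D(s_1)}+\sqrt{\mathscr D(s_2)}\big)+CA\int_{s_1}^{s_2}\mathscr D.\tag{3.9}$$
It remains to remove the endpoint values. Let $\delta:=\int_{t_1}^{t_2}\mathscr D$. If $t_2-t_1\le2$, then (3.5) gives $|F(t_2)-F(t_1)|\le CH\sqrt\delta$. Otherwise choose $s_1\in[t_1,t_1+1]$ and $s_2\in[t_2-1,t_2]$ with $\mathscr D(s_i)\le\delta$. Use (3.9) between them and (3.5) on the two remaining intervals. In the original units, we have proved the following.

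**Proposition 3.3 (Variation of the shape).** *Let the kernel satisfy (1.2). For every weak solution of (1.1), if (3.1) and (3.2) hold on $[t_1,t_2]$, then*
$$|F(t_2)-F(t_1)|\le C\big(H\sqrt\delta+A\delta\big),\qquad\delta:=\frac1{\kappa(R)^2}\int_{t_1}^{t_2}\mathscr D\,dt.$$

The length of the time interval does not enter.

## 4. A uniform dispersion bound

Fix a smooth radial $\chi_0:\mathbb R^d\to[0,1]$ that equals one on $B_{1/2}$ and is supported in $B_1$. Take $\chi=\chi_0(\cdot/R)$ and $\zeta=1-\chi$, so that $A\le C$. Since $\zeta\ge0$, we have $|\nabla\zeta|^2\le2\|\nabla^2\zeta\|_\infty\zeta$, and so $H^2\le C\sup F$. Moreover,
$$\rho_t(\{|x-c|>R\})\le F(t)\le\rho_t(\{|x-c|>R/2\}).$$

Start (3.1) at time $s$ from any point $c_0$. As long as $F\le\varepsilon_0$, condition (3.2) holds and the center can be continued. Proposition 3.3 and Young's inequality then give
$$\sup_{[s,t]}F\le2F(s)+C_1\kappa(R)^{-2}\int_s^t\mathscr D,$$
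with an absolute constant $C_1$. If the right side is less than $\varepsilon_0$, then $F$ cannot reach $\varepsilon_0$ on $[s,t]$. Therefore
$$\rho_t(\{|x-c(t)|>R\})\le2\rho_s(\{|x-c_0|>R/2\})+\frac{C_1}{\kappa(R)^2}\int_s^t\mathscr D,\tag{4.1}$$
and (3.2) holds on $[s,t]$, whenever the right side of (4.1) is less than $\varepsilon_0$. When it is not, we use $Q_t\le1$. Taking the infimum over $c_0$ yields our first theorem.

**Theorem 4.1 (Uniform dispersion bound).** *There is an absolute constant $C$ with the following property. For every dimension $d$, every kernel satisfying (1.2) and every weak solution of (1.1),*
$$Q_t(R)\le C\Big(Q_s(R/2)+\frac1{(R\phi(R))^2}\int_s^t\mathscr D\Big),\qquad0\le s\le t,\quad R>0.$$
*For an entropic solution, the integral is at most $\delta\mathscr E_0$.*

For example, take $\phi=(1+r)^{-\beta}$ with $\beta<1$, and an entropic crowd of initial diameter $D_0$. At every time, all but a fraction $\eta$ of its mass lies in a ball whose radius is of order $1+D_0+(\delta\mathscr E_0/\eta)^{1/(2-2\beta)}$.

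## 5. Convergence to a traveling wave

Assume (1.4). We proceed in three steps.

**Cohesion.** Recall that $\kappa(R)\ge\kappa(1)$ for $R\ge1$. Choose $t_0$ with $C_1\int_{t_0}^\infty\mathscr D<\frac12\varepsilon_0\kappa(1)^2$. Then choose $R_0\ge1$ with $\rho_{t_0}(B_{R_0/2}^c)<\varepsilon_0/4$. By (4.1), the center $c(t)$ defined by $\chi=\chi_0(\cdot/R_0)$ and $c(t_0)=0$ exists for all $t\ge t_0$, and it satisfies (3.2) with $R=R_0$.

Any ball of mass greater than $\frac12$ meets $c(t)+B_{R_0}$. Hence
$$\rho_t(\{|x-c(t)|>3R\})\le Q_t(R)\qquad\text{if }R\ge R_0\text{ and }Q_t(R)<\tfrac12.\tag{5.1}$$
Letting $R\to\infty$ in Theorem 4.1 gives
$$\lim_{R\to\infty}\sup_{t\ge s}Q_t(R)\le C\kappa(1)^{-2}\int_s^\infty\mathscr D.$$
The right side tends to zero as $s\to\infty$. On bounded time intervals the measures $\rho_t$ are tight, by continuity. So the crowd is cohesive, and the translates $\rho_t(c(t)+\cdot)$, $t\ge t_0$, are tight.

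**The density.** Let $\zeta\in C_c^\infty$, and take $R\ge R_0$ with $\operatorname{supp}\zeta\subset B_R$. Apply Proposition 3.3 with this $R$ and with the same $\chi$ and $c$. It gives
$$|F(t')-F(t)|\le C_\zeta\Big(\int_t^\infty\mathscr D\Big)^{1/2},\qquad t'\ge t\ge t_0.$$
Thus every such observable converges. By tightness, $\rho_t(c(t)+\cdot)$ converges narrowly to a probability measure $\rho_\infty$.

**The velocity.** In the original units, (3.4) reads
$$\int\phi\big(\max\{R_0,|x-c|\}\big)\big(|u-\dot c|^2\rho+|\mathbb P|\big)\le8\mathscr D.\tag{5.2}$$
The energy and $\dot c$ are bounded. So there is a constant $M$ such that, for $R\ge R_0$,
$$|\bar u-\dot c|\le\int|u-\dot c|\rho\le\Big(\frac{8\mathscr D}{\phi(R)}\Big)^{1/2}+M\rho_t(\{|x-c|>R\})^{1/2}.$$
Integrate over $[t,t+1]$, then let $t\to\infty$ and $R\to\infty$. The integrals of $|\bar u-\dot c|$ and of $\int|u-\bar u|\rho$ over $[t,t+1]$ tend to zero. The functions $\dot c(t)-\bar u$ and $\int\xi(x-c(t))\cdot(u-\bar u)\rho_t$, for $\xi\in C_b^1$, are Lipschitz in time. Hence they tend to zero as well.

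We have proved our main result.

**Theorem 5.1 (Flocking with entropic pressure).** *Let $d\ge1$ and let $r\phi(r)$ be positive and concave. Let $(\rho,u,\mathbb P)$ be an entropic solution of (1.1), or more generally a weak solution satisfying (1.4). Then the crowd is cohesive. There are a probability measure $\rho_\infty$ and a $C^1$ curve $c(t)$, $t\ge t_0$, with $\dot c(t)\to\bar u$, such that*
$$\rho_t(c(t)+\cdot)\to\rho_\infty,\qquad(\rho u)_t(c(t)+\cdot)\to\bar u\,\rho_\infty\qquad\text{narrowly as }t\to\infty.$$
*The fluctuations vanish in the sense that*
$$\int_t^{t+1}\!\!\int|u-\bar u|\,\rho\,ds\to0,\qquad\int_{t_0}^\infty\!\!\int\phi(1+|x-c|)\big(|u-\dot c|^2\rho+|\mathbb P|\big)\,dt<\infty.$$
*For each $\zeta\in C_c^\infty$, the integral $\int\zeta(x-c(t))\rho_t$ differs from its limit by at most $C_\zeta(\int_t^\infty\mathscr D)^{1/2}$.*

No spatial moment of $\rho_0$ is needed. If there is one, more can be said. Suppose that $\phi(r)\gtrsim r^{-\beta}$ at infinity. By (5.1) and Theorem 4.1, for large $R$ and all $t\ge t_0$,
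$$\rho_t(\{|x-c(t)|>3R\})\lesssim\rho_0(B_{R/2}^c)+R^{-2(1-\beta)}.$$
Multiplying by $R^{q-1}$ and integrating shows that $|x-c(t)|^q$ is uniformly integrable, provided $q<2(1-\beta)$ and $\int|x|^q\rho_0<\infty$. When $q=1$ is allowed, $\int(x-c(t))\rho_t=\int x\rho_0+\bar ut-c(t)$ therefore converges.

**Corollary 5.2 (Moments and phase).** *In Theorem 5.1, suppose that $\phi(r)\gtrsim r^{-\beta}$ at infinity, that $0<q<2(1-\beta)$, and that $\int|x|^q\rho_0<\infty$. Then the convergence of the density holds against all continuous functions of growth $O(|x|^q)$. If $\beta<\frac12$ and $\int|x|\rho_0<\infty$, one may take $c(t)=\bar ut$.*

The constants in sections 3 and 4 do not depend on the solution, and this gives stability. Let $\operatorname{dist}$ be the bounded-Lipschitz distance, minimized over translations. Consider a sequence of solutions with $\rho_0^n\to\rho_*$ narrowly and $\int_0^\infty\mathscr D^n\to0$. For large $n$, (4.1) provides centers $c^n(t)$, with $c^n(0)=0$ and a common radius $R_0$. By Proposition 3.3,
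$$\sup_t\Big|\int\zeta(x-c^n(t))\rho^n_t-\int\zeta\rho_*\Big|\to0\qquad\text{for each }\zeta\in C_c^\infty.$$
Since $\rho_*$ is a probability measure, $\sup_t\operatorname{dist}(\rho^n_t,\rho_*)\to0$.

**Corollary 5.3 (Every flock is orbitally stable).** *For every probability measure $\rho_*$ and every $\eta>0$ there is $\delta>0$ with the following property. Every entropic solution with $\operatorname{dist}(\rho_0,\rho_*)+\delta\mathscr E_0<\delta$ satisfies $\operatorname{dist}(\rho_t,\rho_*)<\eta$ for all $t$.*

**Remark 5.4 (Limits that are uniform in time).** Suppose that entropic solutions $\rho^n$ converge to an entropic solution $\rho$, locally uniformly in time. Suppose also that $\delta\mathscr E^n(t)\to\delta\mathscr E(t)$ for almost every $t$, and that $\delta\mathscr E(t)\to0$. Corollary 5.3, applied at a late time with $\rho_*=\rho_\infty$, gives $\sup_{t\ge0}\operatorname{dist}(\rho^n_t,\rho_t)\to0$. Mean-field and vanishing-pressure limits with these properties thus hold uniformly for all time, up to translation.

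## 6. Sharpness

Let $\Psi(r):=\int_0^r\phi(|s|)\,ds$. If $\Psi$ is bounded, two equal point masses can escape from each other, since their distance $r$ satisfies $\dot r+\Psi(r)=\text{const}$. So for $\phi=(1+r)^{-\beta}$ with $\beta\ge0$, the conclusion of Theorem 5.1 holds for all entropic solutions if and only if $\beta\le1$.

### 6.1. Tails and drift

**Proposition 6.1.** *Let $\phi=(1+r)^{-\beta}$ with $0\le\beta<1$, and let $q>2(1-\beta)$. There is an entropic solution with compactly supported $\rho_0$ for which $\int|x-c(t)|^q\rho_t\to\infty$. If $\beta>\frac12$, there is one for which $|c(t)-\bar ut|\to\infty$.*

*Proof.* We work on a line, with $\mathbb P=0$, and use the first-order form of the one-dimensional dynamics (see [LT23]). Choose $\gamma$ with $(1-\beta)/q\le\gamma<\frac12$. For $a\in[0,1)$, put
$$v_0(a):=(1-a)^{-\gamma},\qquad w(a):=v_0(a)+\int_0^1\Psi(a-b)\,db.$$
Solve the following equation, which is globally Lipschitz in $L^2(0,1)$:
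$$\dot X(a)=w(a)-\int_0^1\Psi\big(X(a)-X(b)\big)\,db,\qquad X(0,a)=a.$$
Since $w$ is increasing, $X$ remains increasing in $a$. Differentiating in time shows that $X$ follows the alignment dynamics with initial velocity $v_0\in L^2$. It therefore defines an entropic solution. The median $X(t,\frac12)$ stays within $R_0$ of $c(t)$.

Let $Y(a):=X(a)-X(\frac12)$. For $a>\frac12$ we have
$$\dot Y\ge v_0(a)-v_0(\tfrac12)-2\Psi(Y/2).$$
Hence $\liminf_{t\to\infty}Y(a)\gtrsim(1-a)^{-\gamma/(1-\beta)}$ for $a$ near $1$. By Fatou's lemma, $\int_{1/2}^1Y^q\,da\to\infty$.

For $\beta>\frac12$, take $q=1$. By subadditivity of $\Psi$, the quantity $Z:=X(\frac12)-X(0)$ satisfies $\dot Z\le w(\frac12)-w(0)-\frac12\Psi(Z)$, so it is bounded. Therefore $\frac12+\bar ut-X(t,\frac12)=\int_0^1Y\,da\to\infty$. ∎

The exponents $2(1-\beta)$ and $\frac12$ in Corollary 5.2 are thus optimal, and Theorem 5.1 needs its moving center.

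### 6.2. A heavy tail is not enough

**Proposition 6.2.** *Let $d\ge3$ and $\phi(r)=\big((e+r)\log(e+r)\big)^{-1}$, so that $\int^\infty\phi=\infty$. There is an entropic solution, with $E(t)+\int_0^t\mathscr D$ constant, such that $\liminf_{t\to\infty}Q_t(r)\ge\frac12$ for every $r$.*

*Proof.* The crowd consists of an expanding disc, and of distant point masses that store the energy which drives it. The function $r^{3/2}\phi(r)$ is increasing, so $\phi(Rs)\le C\phi(R)s^{-3/2}$ for $0<s\le2$.

*The disc.* Let $\mu$ be the uniform probability measure on the unit disc in the plane spanned by $e_1,e_2$. Half of the mass sits at $R(t)y$, with $y$ distributed according to $\mu$, and moves with velocity $\dot Ry$. Here
$$\dot R=1/\log(e+R),\qquad R(0)=e^6.$$
The other half consists of pairs of masses $m_n=2^{-n-2}$ at $\pm z_n(t)e_3$, for $n\ge1$. By symmetry, the force per unit mass that the pressure must exert on the disc is the radial field
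$$f(y)=\ddot Ry+\frac{\dot R}2\int\phi(R|y-y'|)(y-y')\,\mu(dy')+2\dot Ry\sum_nm_n\,\phi\Big(\sqrt{R^2|y|^2+z_n^2}\Big).$$
In the integral, the cap $\{y'\cdot y>|y|^2\}$ cancels against its mirror image in the chord that bounds it. The outward component of the integral is therefore at least $\phi(2R)|y|$. Also
$$|\ddot R|=\dot R\phi(R)/\log(e+R)\le\tfrac12\dot R\phi(2R).$$
So $f$ points outward, and $|f|\le C\dot R\phi(R)|y|^{-1/2}$. This force is exerted by an isotropic in-plane pressure whose size per unit mass is
$$p(y)=R\int_{|y|}^1|f|(s)\,ds,\qquad0\le p\le CR\dot R\phi(R).$$
Whatever the $z_n$ are, the mean of $\phi*\rho$ over the disc is at most $C\phi(R)$. Hence the energy of the disc is at most $C$, and the terms of $\mathscr D$ that contain $\dot Ry$ or $p$ add up to at most
$$C\big(\phi(R)\dot R^2+R\dot R\phi(R)^2\big).$$
Their time integral is at most $C\int_{e^6}^\infty dR/(R\log^2R)<\infty$.

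*The reservoir.* The point masses start at rest and move under the alignment force. For $n-1\le t<n$, the $n$th pair is also pushed apart with force $\sigma(t)\ge0$, by the stress $\sigma\,e_3\otimes e_3$ on the segment that joins it. This stress has energy $\sigma z_n$ and contributes at most $2\sigma\Psi(z_n)$ to $\mathscr D$.

Let $E_*$ be the rest of the energy and let $Z(t):=\int_0^t\mathscr D$. For a constant $B$ to be chosen, define $\sigma$ by
$$\sigma z_n=(B-E_*-Z)_+.$$
On each unit time interval, this gives a locally Lipschitz ODE for $Z$ and $(z_k-z_k(0),\dot z_k)_k\in\ell^\infty$. Masses that meet have equal velocities at almost every such time, so $u$ is well defined. Choose $z_n(0)>n$ so large that
$$B\big(m_n^{-1}+\Psi(z)\big)/z\le2^{-n-1}\qquad\text{for all }z\ge z_n(0)-n.$$

Alignment does not increase $\sup_k|\dot z_k|$. By a continuity argument, this supremum stays at most $\frac12$. The total work done by $\sigma$ is then at most $1$, and the segments contribute at most $1$ to $Z$. By the energy balance of the point masses, that work also bounds their kinetic energy and the remaining terms of $Z$.

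The solution is thus global, and $E_*+Z\le C_0$ with $C_0$ independent of $B$. Taking $B=C_0+1$ gives $E+Z\equiv B$. Since $R(t)\to\infty$, the mass of the disc in any ball of fixed radius tends to zero, uniformly in its center. ∎

**Remark 6.3 (What remains open).** We do not treat nonlinear $p$-alignment or strongly singular kernels, nor do we characterize all kernels that enforce cohesion. In the last example, expanding the disc to infinity costs an energy of order $\int^\infty r\phi(r)^2\,dr$. This suggests that the divergence of that integral is the relevant tail condition in higher dimensions.

## Appendix A. Pointwise bounds on the corrector

We prove Lemma 3.1 by a two-point maximum principle with a concave gauge, in the spirit of [IL90]. Projecting on unit vectors, we may assume that $g$ is scalar and $\operatorname{Lip}h\le1$. Then $|h|\le1$.

**Oscillation.** Let $g(x_n)\to M:=\sup g$. Since $\phi$ is bounded,
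$$\int\phi(|x_n-y|)\big(M-g(y)\big)\rho(dy)=h(x_n)+o(1).$$
If $x_n\notin B_1$ infinitely often, then $\phi\ge\nu$ forces $\int(M-g)\rho=0$. Otherwise we use $\phi(|x_n-y|)\ge\frac12$ for $y\in B_1$. In both cases $\int_{B_1}(M-g)\rho\le2$. Adding the same bound for $-g$ gives $\operatorname{osc}g\le8$.

**The gauge.** For $T\ge1$, define
$$\ell(x,y):=\min\Big\{T,\ 1+\frac{|x|+|y|}4\Big\},\qquad m(x,y):=\frac{|x-y|}{|x-y|+\ell(x,y)}.$$
Fix $x\ne y$, and write $s=|x-y|$, $\ell=\ell(x,y)$ and $m=m(x,y)$. Take $z$ with $r:=|z-x|\le r':=|z-y|$. We claim that
$$\phi(r)\,m-\big(\phi(r)-\phi(r')\big)m(z,y)\ge\gamma(z)\,m,\qquad\gamma(z):=\max\Big\{\nu,\ \frac1{4\ell+3r'}\Big\}.\tag{A.1}$$

To see this, note that $r'-s\le r$, that $s\le2r'$, and that $\ell(z,y)\ge\ell-r/4$. Hence
$$\frac{m(z,y)}m-1=\frac{r'\ell-s\,\ell(z,y)}{s\,(r'+\ell(z,y))}\le\frac rs\cdot\frac{\ell+r'/2}{\ell+3r'/4}=\frac rs(1-\theta),\qquad\theta:=\frac{r'}{4\ell+3r'}.$$
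By concavity of $\kappa$ and $r'-r\le s$,
$$r\big(\phi(r)-\phi(r')\big)=\kappa(r)-\kappa(r')+(r'-r)\phi(r')\le s\big(\phi(r')-\kappa'(r')\big).$$
So the left side of (A.1), divided by $m$, is at least
$$\phi(r')-(1-\theta)\big(\phi(r')-\kappa'(r')\big)=(1-\theta)\kappa'(r')+\theta\phi(r').$$
This is at least $\nu$. Since $\theta\le\frac13$ and $\ell\ge1$, it is also at least $\big(\kappa'(r')+\kappa(r')\big)/(4\ell+3r')$. Finally, $\kappa'+\kappa\ge\kappa(1)=1$, by concavity on $(0,1]$ and by monotonicity on $[1,\infty)$. This proves (A.1).

**The maximum principle.** Let $\Lambda:=\sup_{x\ne y}(g(x)-g(y))/m(x,y)$, which is finite. For $z$ as above, (A.1) gives
$$
\begin{aligned}
\phi(r)\big(g(x)-g(z)\big)-\phi(r')\big(g(y)-g(z)\big)
&=\phi(r)\big(g(x)-g(y)\big)-\big(\phi(r)-\phi(r')\big)\big(g(z)-g(y)\big)\\
&\ge\Lambda\gamma(z)\,m-\phi(0)\big(\Lambda m-g(x)+g(y)\big).
\end{aligned}
$$
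If $z$ is closer to $y$, exchange $x$ and $y$ and replace $g$ by $-g$. The same bound results, with $\gamma$ defined through the larger of the two distances. Integrating in $z$, we find that along a maximizing sequence of pairs
$$\frac{h(x)-h(y)}m\ge\Lambda\int\gamma\,\rho-o(1).\tag{A.2}$$

Suppose that $\Lambda>80$. The oscillation bound then gives $m<\frac1{10}$, that is, $s<\ell/9$. Since $\gamma\ge\nu$, (A.2) forces $h(x)\ne h(y)$, so one of the two points lies in $B_1$. Thus $\ell\le\frac32+\frac s4$, and it follows that $s\le1$ and $s+\ell\le2$.

The left side of (A.2) is therefore at most $2$, while $\gamma\ge\frac1{17}$ on $B_1$. This gives $\Lambda\le68$, a contradiction. Hence $\Lambda\le80$, and letting $T\to\infty$ proves the lemma. ∎

## Appendix B. Weighted coercivity

We prove Lemma 3.2. Define
$$N(x,y):=\phi\,(W-W')^2-W-W'+2.$$
This kernel vanishes on $B_1\times B_1$. We claim that
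$$|N|\le14\min\{W,W'\}.\tag{B.1}$$
The first assertion of the lemma follows from (B.1).

By symmetry, assume that $\omega:=\max\{1,|x|\}\le\omega':=\max\{1,|y|\}$. Then $W\le W'\le W\omega'/\omega$. Put $s=|x-y|$.

*If $\omega'\le2\omega$,* then $s\le3\omega$, $W'\le2W$ and $W'-W\le Ws/\omega$. Since $\kappa(s)\le3\kappa(\omega)=3\omega/W$, we get
$$\phi\,(W-W')^2\le W^2s\kappa(s)/\omega^2\le9W.$$
This gives (B.1).

*If $\omega'>2\omega$,* then $|s-\omega'|\le\omega$. The ratio $\phi(s)W'=\phi(s)/\phi(\omega')$ lies between $1$ and $\omega'/s$, so $|\phi(s)W'-1|\le2\omega/\omega'\le1$. Write
$$N=\big(\phi(s)W'-1\big)W'-\phi(s)W(2W'-W)+(2-W).$$
The three terms are at most $2W$, $4W$ and $W$ in absolute value. This proves (B.1).

Now let $\int v\rho=0$ and $q:=Wv$. Since $\int W^{-1}q\,\rho=0$, inequality (3.3) with $\chi=\mathbf 1_{B_1}$ gives
$$\int W|v|^2\rho=\min_{b}\int W^{-1}|q-b|^2\rho\le4[q]^2.$$
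Next we use the algebraic identity behind Agmon's weighted estimates [Agm82],
$$(v-v')\cdot(W^2v-W'^2v')=|q-q'|^2-(W-W')^2\,v\cdot v'.$$
Because $v$ has mean zero, $\iint(W+W'-2)\,v\cdot v'\rho\rho'=0$. Therefore
$$2\int Lv\cdot W^2v\,\rho=[q]^2-\iint N\,v\cdot v'\,\rho\rho'.$$
By (B.1), the last integral is at most
$$28\int\sqrt W|v|\rho\int_{B_1^c}\sqrt W|v|\rho\le28\sqrt{\varepsilon_0}\int W|v|^2\rho\le112\sqrt{\varepsilon_0}\,[q]^2\le\tfrac12[q]^2.$$
The lemma follows. ∎

## Appendix C. Justification for weak solutions

**Test functions.** The energy is bounded. So by cutoff and mollification, (1.3) extends to every $\xi$ that is Lipschitz in time with values in $C_b^1(\mathbb R^d)$. The difference quotients in time of such a $\xi$ are bounded and equi-Lipschitz in $x$. For almost every $t$ they therefore converge locally uniformly to a bounded Lipschitz function $\partial_t\xi(t,\cdot)$.

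After modifying $u$ on a null set of times, $\rho u$ is weakly continuous, and both $\int\xi\rho$ and $\int\xi\cdot u\rho$ are Lipschitz in $t$. In particular, $\rho_t$ is Lipschitz in the bounded-Lipschitz distance. The right side of (3.1) is then Lipschitz, and so are $c$, $\dot c$ and $\lambda$.

**Construction of the corrector.** For a regular kernel, set
$$L^\sharp v:=Lv+\nu\int v\rho=(\phi*\rho)\,v-(\phi-\nu)*(v\rho).$$
The map $v\mapsto\big((\phi-\nu)*(v\rho)\big)/(\phi*\rho)$ has norm at most $1-\nu/\phi(0)$ on $C_b$. So $L^\sharp$ is invertible on $C_b$. The formula
$$v=\frac{L^\sharp v+(\phi-\nu)*(v\rho)}{\phi*\rho}$$
shows that it is also invertible on $C_b^1$, uniformly in $\rho$.

Put $g:=(L^\sharp)^{-1}h$. Integrating against $\rho$ gives $\nu\int g\rho=\int h\rho=0$, so $g$ solves (3.6). The operator $L^\sharp$ is Lipschitz in time in the operator norm of $C_b^1$, and $h$ is Lipschitz with values in $C_b^1$. Hence so is $g$, which makes it admissible in (1.3). Moreover $\dot g\in L^2(\rho)$.

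To obtain (3.8), apply the mass equation to $y\mapsto\phi(|x-y|)(g(t,x)-g(t,y))$, for $x$ in a countable dense set. Extend the result to all $x$ by continuity. Then add the identity $u(x)\cdot\nabla Lg=u(x)\cdot\nabla h$.

**General kernels.** Let $\phi$ satisfy (1.2), with $\phi(1)=1$. For $n\ge2$, let $\vartheta_n$ be a smooth probability density supported in $[1-\frac1n,1]$, and define
$$\tilde\phi_n(r):=\frac1n+\int\tau\,\phi\big(\max\{\tau r,\tfrac1n\}\big)\vartheta_n(\tau)\,d\tau,\qquad\phi_n:=\frac{\tilde\phi_n}{\tilde\phi_n(1)}.$$
The function $r\tilde\phi_n(r)-r/n$ is an average of the concave nondecreasing functions $\min\{\tau r\,\phi(\frac1n),\kappa(\tau r)\}$. Also, $\tilde\phi_n$ is constant near $r=0$. Thus $\phi_n$ is regular and satisfies (1.2). Furthermore $\tilde\phi_n\le\phi+\frac1n$, and $\phi_n\to\phi$ on $(0,\infty)$.

Keep the given solution, and repeat section 3.2 with the corrector $g_n$ built from $\phi_n$. The enstrophy computed with $\phi_n$ is at most $(\mathscr D+2E/n)/\tilde\phi_n(1)$. Identity (3.7) acquires the single extra term
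$$\frac12\iint(\phi_n-\phi)(g_n-g_n')\cdot(u-u')\rho\rho'.$$
By Lemma 3.1, $|g_n-g_n'|\le CA\min\{|x-y|,1\}$. The function $|\phi_n-\phi|(r)\min\{r,1\}$ is bounded by $2$ and tends to zero for $r>0$. By dominated convergence, the extra term tends to zero in $L^1(t_1,t_2)$. Letting $n\to\infty$ gives (3.9) for $\phi$, and with it Proposition 3.3. ∎
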